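# Undecidability of growth forms of substitution tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth form of a tiling describes the tiles at distance $n$ from a given tile, up to a bounded error. It is known how to compute it for periodic tilings and for regular grid tilings. In this paper, we consider primitive substitution tilings and prove that the existence of a growth form is undecidable, already for tilings of the plane by rectangles. The corona limit of such a tiling cannot be computed exactly, even when it is known to be a rational polygon. In dimension three, the growth form cannot be computed even when it is known to exist. This answers two questions of Hilgers and Shutov. We also give a substitution tiling whose corona limit is not a polygon.

## 1. Introduction

Let $\mathcal T$ be a tiling of $\mathbb R^d$. Two tiles are *adjacent* if their intersection has dimension $d-1$, and the *distance* between two tiles is their distance in the adjacency graph. Fix a finite set $P$ of tiles. The tiles at distance $n$ from $P$ form the $n$-th *shell*, and those at distance at most $n$ form the $n$-th *corona*. The *corona limit* is the Hausdorff limit, if it exists, of the $n$-th corona divided by $n$. A connected closed $(d-1)$-dimensional surface $F$ is a *growth form* of $\mathcal T$ if the $n$-th shell stays within bounded distance of $nF$.

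These notions come from crystallography and are well understood for periodic tilings. There the growth form exists and bounds a centrally symmetric polytope, which can be computed; see Zhuravlev [14], Fritz [8] and Akiyama, Caalim, Imai and Kaneko [1]. The corona limit of a Penrose tiling is a regular decagon [2], and explicit polygons are known for all regular grid tilings of the plane [6, 11].

For substitution tilings, only examples have been studied. Radin and Sadun [13] showed that the pinwheel tiling, whose tiles have infinitely many orientations, is asymptotically isotropic. Hilgers and Shutov [9] treat the chair and hat tilings, and conjecture that the L-tetromino tiling does not grow like a polygon. They single out two problems as the most important ones on growth forms [9, Open questions 1 and 2]. Is there a general method to decide whether a substitution tiling has a growth form? If the growth form exists, is there a general method to determine it?

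In this paper, we show that both answers are negative. To an instance of Post's correspondence problem we associate a primitive substitution tiling of the plane by rectangles. If the instance has no solution, then the tiling has a hexagonal growth form. Otherwise it has no growth form, and its corona limit is an octagon (Theorems 4.6 and 4.7). In dimension three, we obtain tilings which always have a growth form, with 8 or 10 vertices according to the answer (Theorem 5.1).

Reachability in graphs described by finite automata is well known to be undecidable [3], and Post's problem has been applied to self-affine sets by Dube [7] and by Jolivet and Kari [10]. Our setting imposes three further constraints. The graph is planar with edges of bounded length, so that a computation must be carried by paths which do not cross. Every part of the tiling contains copies of every small patch. Finally, a chain of tiles can pass from one path to a neighbouring one at bounded cost. We use a family of disjoint staircases, called wires. A path saves one unit when it enters a wire at its source, and it keeps this unit only if the wire leads to a sink.

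Finally, we give a primitive substitution tiling by rectangles whose corona limit has infinitely many extreme points (Theorem 6.1). We know of no earlier proof of this phenomenon for a substitution tiling with finitely many tiles up to translation.

## 2. Preliminaries

Our *tiles* are axis-parallel boxes with rational vertices. They carry labels, which play no role for adjacency. A *substitution* consists of finitely many prototiles, an integer $R\ge2$, and a dissection of $RQ$ into translates of prototiles for every prototile $Q$. It is *primitive* if some iterate maps every prototile to a patch containing all prototiles. A tiling is *generated* by the substitution if each of its finite patches occurs in an iterated image of a prototile.

A *substitution tiling* is a tiling which is generated and fixed by a primitive substitution. It is determined by the substitution and by its tiles containing the origin. These finite data are the input of our decision problems.

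**Lemma 2.1.** *Let $n(p)$ be the distance from $P$ to a tile containing the point $p$, and suppose that $n(p)=\mu(p)+o(|p|)$ for a norm $\mu$. Then the corona limit is the unit ball of $\mu$. A growth form exists if and only if $n-\mu$ is bounded, and it is then the unit sphere of $\mu$.*

*Proof.* The first assertion is clear, and the unit sphere is a growth form if $n-\mu$ is bounded. Let $F$ be a growth form. If $\mu(p)=1$, then $tp$ lies in a shell of index $t+o(t)$, hence $p\in F$. Thus $F$ contains the unit sphere, and is equal to it by invariance of domain. It follows that $\mu=n+O(1)$. ∎

Let $e_1,\dots,e_d$ be the standard basis and $e_0=e_2-e_1$. The graph $G_d$ has vertex set $\mathbb Z^d$ and undirected edges $\{v,v+e_j\}$, $0\le j\le d$. We call $v$ the *tail* of such an edge. Edges in the directions $e_0,e_1,e_2$ are called *slanted*, *horizontal* and *vertical*. A *weighting* gives to every edge an integer weight which is at least $6$, and $\delta(u,v)$ denotes the least weight of a path from $u$ to $v$. A *potential* is a function $\psi$ whose variation along each edge is at most the weight of this edge. It satisfies $|\psi(v)-\psi(u)|\le\delta(u,v)$.

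Let $b$ be an even integer and $I=\{0,\dots,b-1\}^d$. A map $f$ from $\mathbb Z^d$ to a finite alphabet $A$ is *self-similar* if there is a primitive block substitution $\sigma:A\to A^I$ such that $f(bv+t)=\sigma(f(v))_t$ for all $v\in\mathbb Z^d$, $t\in I$, and the restriction of $f$ to $\{-1,0\}^d$ occurs in an iterated image of a letter. A weighting is *self-similar* if the weights of the edges with tail $v$ depend only on $f(v)$, for such a map $f$.

We write $[x]$ for the value of a word $x$ in base $b$, most significant digit first. Inside square brackets, exponents denote repetition. A set of tuples of words of equal length is *recognizable* if it is accepted by a finite automaton reading the words in parallel. Order and addition are recognizable, and recognizable sets are effectively closed under Boolean operations, projection and reversal; see [4].

## 3. General case

In this section, we reduce the construction of substitution tilings to that of finite automata.

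**Proposition 3.1.** *From a self-similar weighting of $G_d$, one can construct a substitution tiling of $\mathbb R^d$ in which the distance between tiles containing $p$ and $p'$ is $\delta(\lfloor p\rfloor,\lfloor p'\rfloor)+O(1)$, uniformly in $p,p'$.*

*Proof.* Let $W$ be the largest weight, and choose a power $R=b^i=8s$ with an integer $s\ge20dW^2$. We work at scale $R$ and shrink by this factor at the end. The vertex $v$ has the *cell* $Rv+[0,R]^d$ and the *hub* $Rv+[2s,6s]^d$.

For the edge $\{0,e_j\}$, $j\ge1$, draw the segment on which the $j$-th coordinate goes from $6s$ to $10s$ and the others equal $4s$. For the edge $\{0,e_0\}$, draw the polygonal line through
$$(3s,6s),\quad(3s,7s),\quad(-3s,7s),\quad(-3s,10s),$$
the other coordinates being $4s$. The lines of the remaining edges are obtained by translation. Replace each line by the *rod* formed by the cubes $p+[0,1]^d$, where $p$ runs through its integer points except the last one. A rod joins two hubs and is at $\ell^\infty$-distance at least $s-1$ from all other rods and hubs.

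Cutting a rod at its bends and at the boundaries of cells gives at most five boxes, the first of which lies in the cell of the tail. Subdivide this first box in such a way that an edge of weight $w$ gives $w-1$ boxes, all of length at least $s/W$. The hubs and these boxes are the *large* tiles. We fill the rest of the space with unit cubes.

The adjacency graph of the large tiles is $G_d$ with each edge of weight $w$ subdivided into $w$ edges. Two distinct non-adjacent large tiles are at $\ell^\infty$-distance $t\ge s/(2W)\ge10dW$. They are joined by a chain of large tiles of length at most $dW(t/R+5)\le t$, whereas a chain joining them through unit cubes has length at least $t$. Hence unit cubes are not needed in a shortest chain between two hubs, and the distance between hubs is $\delta$. Every tile is at bounded distance from the hub of its cell.

The tiles in the cell of $v$ depend only on $f(v)$. Label each of them by $f(v)$ and by its position in the cell. Multiplication by $R$ maps the cube $Rv+t+[0,1]^d$ onto the cell of $Rv+t$, which has the letter $\sigma^i(f(v))_t$. Thus every inflated tile is a union of cells, and its dissection depends only on its label. This substitution fixes the tiling. It is primitive and generates the tiling, because the image of each tile contains a cell and $f$ is self-similar. ∎

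**Remark 3.2.** The same proof applies if tiles are called adjacent as soon as they intersect. All our results therefore hold for this adjacency as well.

Now let $d=2$ and fix a *marker* $a=(\alpha,\beta)$ with $0<\alpha,\beta<b-1$. Every $v\in\mathbb Z^2$ has a $b$-adic expansion $\sum_{j\ge0}t_jb^j$ with $t_j\in I$. The *holes of level $k$* are the squares
$$b^{k+1}u+b^ka+[0,b^k)^2,\qquad u\in\mathbb Z^2,$$
so that $v$ lies in a hole of level $k$ if and only if $t_k=a$. *Local coordinates* in a hole are measured from its lower left corner.

Let $\Omega$ be a finite set with a distinguished element $\omega_0$, and let $\lambda_k:\{0,\dots,b^k-1\}^2\to\Omega$, $k\ge0$, be maps, called *pictures*. Define $\omega(v)$ by applying $\lambda_k$ to the local coordinates of $v$ in the smallest hole containing it, where $k$ is the level of this hole. If there is no such hole, set $\omega(v)=\omega_0$. The next lemma is the classical passage from automata to substitutions [5], arranged so as to give primitivity.

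**Lemma 3.3.** *Suppose that a finite automaton computes $\lambda_k([x],[y])$ from the words $x,y$ of length $k$. Suppose that there is a $2\times2$ block $D\subset I\setminus\{a\}$ such that this value is $\omega_0$ whenever the pair of leading digits lies in $D$. Then one can construct a self-similar map $f$ such that $\omega(v)$ depends only on $f(v)$.*

*Proof.* Take a deterministic automaton which reads the least significant digits first, with a set $Q$ of accessible states and output map $o$. Add the elements of $\Omega$ as absorbing states, and redirect the transition labelled $a$ from each $p\in Q$ to $o(p)$. Define $f(v):Q\cup\Omega\to\Omega$ by letting $f(v)(p)$ be the absorbing state reached from $p$ on the expansion of $v$, or $\omega_0$ if none is reached. Its value at the initial state is $\omega(v)$. We have
$$f(bv+t)=\sigma(f(v))_t,\qquad\text{where}\quad\sigma(\phi)_t(p)=\phi(p\cdot t).$$

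Let $\phi_0$ be equal to $\omega_0$ on $Q$ and to the identity on $\Omega$. Let $A$ be the set of letters occurring in the blocks $\sigma^j(\phi_0)$. Since $f=\phi_0$ on $\{-1,0\}^2$, all values of $f$ lie in $A$. For $\phi\in A$, $t\in D$ and $p\in Q$, we have
$$\sigma(\sigma(\phi)_a)_t(p)=o(p\cdot t)=\omega_0.$$
Hence $\sigma^2(\phi)$ contains a $2\times2$ block of letters $\phi_0$. Since $\sigma(\phi_0)$ contains $\phi_0$, the blocks $\sigma^j(\phi_0)$ eventually contain all letters of $A$, and $\sigma$ is primitive. ∎

## 4. Planar case

Let $q\ge4$ be even, $\Sigma=\{2,4,\dots,q-2\}$ and $\Gamma=\{2,4\}$. An *instance* is a pair of morphisms $g,h:\Sigma^*\to\Gamma^*$. It is *solvable* if $g(w)=h(w)$ for some non-empty word $w$. By Post's theorem [12], solvability is undecidable, $q$ being part of the input.

Fix an instance, and take $b=8q$ and the marker $(3q,5q)$. An even digit is *small* if it is at most $q$, and *large* if it is at least $7q-2$. A number with $k$ small digits is less than $b^k/4$, and a number with $k$ large digits is greater than $3b^k/4$.

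### 4.1. The wires

The pictures of levels $0$ and $1$ are empty. Let $k\ge2$ and $K=[(b-2)^k]$. The map $x\mapsto K-x$ exchanges the numbers with $k$ small digits and those with $k$ large digits.

A *lane* is a word $w=w_1\cdots w_n\in\Sigma^+$ with $m=k-n-1\ge0$. For $z\in\Gamma^*$ with $|z|\le m$, set
$$Y(w,z)=[w\,q\,0^{m-|z|}z],\qquad X_i=[2^i0^{k-i}],\qquad T_i(z)=X_{i-1}+[2\,4^m]-[z].$$
These numbers have only small digits, and $X_{i-1}<T_i(z)<X_i$ for $1\le i\le n$. For every lane, we draw the following *pieces*.

1. For $1\le i\le n$ and every $z$ such that $z'=z\,g(w_i)$ has length at most $m$, the polygonal line through
$$(X_{i-1},Y(w,z)),\quad(T_i(z),Y(w,z)),\quad(T_i(z),Y(w,z')),\quad(X_i,Y(w,z')).$$
2. For every $z$ with $|z|\le m$, the *final* segment from $(X_n,Y(w,z))$ to $(K-Y(w,z),Y(w,z))$.

Thus the leading digits of a row hold $w$, its trailing digits serve as a stack, and the column tells which letter of $w$ is being processed. The initial point of a piece with $i=1$ and $z$ empty is a *source*. The point just below a source is a *gate*.

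These pieces form the first half of the picture. To obtain the second half, we draw the same pieces with $h$ in place of $g$ and apply the reflection $(x,y)\mapsto(K-y,K-x)$. The reflected sources are the *sinks*. The second half has no gates. All edges of pieces are oriented rightwards or upwards.

We draw this picture in every hole of level $k$. Note the following property.

> $(*)$ Each local coordinate of an end of a segment has only small digits or only large digits.

In particular, these ends have even coordinates. Moreover, every point of a segment has a local coordinate containing neither of the digits $3q,5q$, and so does every gate. These points therefore lie in no smaller hole, and the pictures in different holes have no point in common.

**Lemma 4.1.**

(i) *The pieces form disjoint oriented paths, called* wires. *No two vertices of wires differ by $e_0$.*

(ii) *Some wire leads from a source to a sink if and only if the instance is solvable. Along such a* complete *wire of level $k$, both local coordinates increase from less than $b^k/4$ to more than $3b^k/4$.*

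*Proof.* The rows used by the lane $w$ have expansions beginning with $wq$. Since $q\notin\Sigma$, different lanes use disjoint intervals of rows.

Consider two pieces of the first kind in the same lane, with the same $i$, and with stack words satisfying $[z_1]<[z_2]$. Then $T_i(z_2)<T_i(z_1)$ and $[z_1g(w_i)]<[z_2g(w_i)]$. To the left of the column $T_i(z_1)$, the first piece is at height $Y(w,z_1)$, below the second one. From this column on, the second piece is at its final height, above the first one. Hence they are disjoint. At a point of the column $X_i$, at most one piece ends and at most one begins. The two halves meet only on the line $x+y=K$, where final segments are joined in pairs. Thus every vertex has at most one incoming and one outgoing edge.

Suppose that $(x-1,y)$ and $(x,y-1)$ both lie on wires. Each of them has an even coordinate, hence $x\equiv y\pmod2$. If $x,y$ are even, then two edges enter $(x,y)$. If they are odd, then two edges leave $(x-1,y-1)$. This proves (i).

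A wire starting from the source of the lane $w$ reaches the line $x+y=K$ if and only if $|g(w)|\le m$, and it does so at height $Y(w,g(w))$. The same holds, with $h$, for a wire followed backwards from the sink of this lane. Since $Y$ is injective, there is a complete wire in the lane $w$ exactly when $g(w)=h(w)$ and $|g(w)|\le m$. A solution $w$ satisfies this inequality for large $k$. The wire then leads from $(0,Y)$ to $(K-Y,K)$, where $Y=[w\,q\,0^m]$, and (ii) follows. ∎

We give the weight $7$ to all edges of $G_2$, with the following exceptions.

- The vertical edge from a gate to its source has weight $6$.
- A horizontal or vertical edge has weight $8$ if its tail lies on a wire and is not a sink, and the edge itself does not belong to the wire. Such an edge is called a *toll*.
- A slanted edge has weight $8$ if its tail is a source.

This weighting is self-similar. Indeed, let $\lambda_k$ record whether a point lies on a wire, its outgoing direction, and whether it is a gate, a source or a sink. An automaton can check the coordinates of the corners of a piece: it locates the first digit $q$, reads $w_i$ at the position where $X_{i-1}$ and $X_i$ differ, and compares two words up to a shift by $|g(w_i)|$. Membership in a piece is expressed by inequalities between these coordinates, and the reflection by additions. Hence $\lambda_k$ is computed by a finite automaton. The first half lies in $y<b^k/4$ and the second half in $x>3b^k/4$. Lemma 3.3 therefore applies with $D=\{0,1\}\times\{4q,4q+1\}$.

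### 4.2. Lower bounds

If the instance is solvable, let $k_0$ be the least level of a complete wire, $B=b^{k_0+1}$ and $\varepsilon=1/B$. Otherwise, let $\varepsilon=0$. Set
$$\varphi_1(x,y)=7(x+y)-\varepsilon x,\qquad\varphi_2(x,y)=7(x+y)-\varepsilon y,$$
and $\mu=\max(7|x|,7|y|,|\varphi_1|,|\varphi_2|)$. Explicitly,
$$\mu(x,y)=\begin{cases}7(|x|+|y|)-\varepsilon\min(|x|,|y|)&\text{if }xy\ge0,\\ 7\max(|x|,|y|)&\text{if }xy\le0.\end{cases}$$

**Lemma 4.2.** *For each of the linear forms $7x,7y,\varphi_1,\varphi_2$, there is an integer-valued potential whose difference with this form has oscillation at most $2$. Hence $\delta(u,v)\ge\mu(v-u)-2$ for all $u,v$.*

*Proof.* The function $7x$ is a potential, since only vertical edges can have weight $6$. Let $S$ be the set of sources. The function $7y-\mathbf 1_S$ increases by $6$ from a gate to its source. It varies by more than $7$ only on vertical and slanted edges with tail in $S$, which have weight $8$. Hence it is a potential.

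For $\varphi_1$ and $\varphi_2$, we take
$$\psi=7(x+y)-N-\mathbf 1_U.$$
If $\varepsilon=0$, then $N=0$. Otherwise, $N=\lfloor(x-\xi_1)/B\rfloor$ for $\varphi_1$ and $N=\lfloor(y-\xi_2)/B\rfloor$ for $\varphi_2$, where
$$\xi_1=(3q+\tfrac12)b^{k_0},\qquad\xi_2=(5q+\tfrac12)b^{k_0}.$$

By Lemma 4.1(ii), $N$ increases along every complete wire. For level $k_0$, it does so at the local coordinate $b^{k_0}/2$. For level $k_0+1$, it does so at $\xi_j\in(B/4,3B/4)$. For higher levels, both coordinates increase by more than $B$ along the wire.

We now define $U$. For each wire which starts from a source, put all its vertices in $U$ if it is not complete. If it is complete, put in $U$ its vertices up to the tail of the first edge along which $N$ increases. Then $U$ contains all sources and no sink.

Along a slanted edge, $\psi$ varies by at most $2$. Along a horizontal or vertical edge from its tail $v$ to $v'$, it increases by a number between $5$ and $8$. This number is at most $6$ if $v$ is a gate and $v'$ is its source. It equals $8$ only if $v\in U$, $v'\notin U$ and $N(v')=N(v)$. In that case the edge does not belong to the wire of $v$, so it is a toll. Hence $\psi$ is a potential. ∎

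### 4.3. Upper bounds

Since sources have even coordinates, all slanted edges on a line $x+y=c$ with $c$ odd have weight $7$.

**Lemma 4.3.** *If the instance is not solvable, then $\delta(0,v)\le\mu(v)+O(1)$.*

*Proof.* The coordinate axes meet no hole, hence their edges have weight $7$. Let $v=(x,y)$, and move it by a bounded amount when necessary.

If $xy\le0$, we can assume that $x+y$ is odd. Follow an axis to $(x+y,0)$ or $(0,x+y)$, and then a slanted line. The better of these two paths has weight $\mu(v)$.

If $x,y>0$, we can assume that $v$ lies on no wire. By Lemma 4.1(i), one of the points $v-e_1$, $v-e_2$ lies on no wire. Repeating this step until we reach an axis, we obtain a path without tolls, of weight at most $7(x+y)$. If $x,y<0$, we use $v+e_1$ and $v+e_2$ in the same way. ∎

**Lemma 4.4.** *If the instance is solvable, then $\delta(0,(iB,iB))\le(14B-1)|i|$ for all $i\in\mathbb Z$, and*
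$$\delta(u,v)\le\mu(v-u)+o(|v-u|)$$
*uniformly in $u,v$.*

*Proof.* For $u\in B\mathbb Z^2$, we define a *route* from $u$ to $u+(B,B)$. Choose a complete wire in the hole of level $k_0$ which lies in $u+[0,B)^2$. Go up from $u$ to the row of its gate, and right to the gate. Follow the wire to its sink. Then go up to the row of $u+(B,B)$, and right to this point.

The first and last straight parts of the route lie on lines with a coordinate divisible by $B$, which meet no hole of level at most $k_0$. The row of the gate has local expansion $w(q-1)(b-1)^m$, and the column of the sink has large local digits. These two lines therefore meet no hole of level less than $k_0$. The parts of the route on them meet the wires of level $k_0$ only in the sink. Hence the weight of the route is at most $14B-1$, plus the number of its tolls belonging to levels greater than $k_0$.

At a point of a hole of level $k$, the number $x-y$ is at distance greater than $b^k$ from $b^{k+1}\mathbb Z$, because the marker is $(3q,5q)$. On a route, $x-y$ varies from its initial value by at most $B$. Let $r>k_0$. If the two coordinates of $u$ are congruent modulo $b^r$, it follows that the route meets no hole of level $k$ with $k_0<k<r$. For $u$ on the diagonal, this holds for all $r$ and gives the first assertion.

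The tail of a horizontal toll lies on a vertical segment or is an end of a piece. By $(*)$, if its level is at least $r$, then the last $r$ digits of its abscissa differ from $3q$. The same holds for vertical tolls, the ordinate and $5q$. A path with $L$ steps, all going right or up, thus contains at most
$$2(1-1/b)^rL+4b^r$$
tolls of levels at least $r$.

Given $u$ and $v$, move both to $b^r\mathbb Z^2$ at cost $O(b^r)$, and write $v-u=(x,y)$. If $xy\ge0$, join them by $\min(|x|,|y|)/B$ routes and a row or column. If $xy<0$, use a row or column and then a slanted line on which the sum of the coordinates is odd, with a bounded adjustment. The row or column has a coordinate divisible by $b^r$, so it meets no hole of level less than $r$. We obtain
$$\delta(u,v)\le\mu(v-u)+2(1-1/b)^r(|x|+|y|)+O(b^r).$$
Since $r$ is arbitrary, the lemma follows. ∎

### 4.4. Growth forms

In the solvable case, the error term of Lemma 4.4 is not bounded. The reason is that a shortest path cannot avoid certain narrow bundles of wires.

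**Lemma 4.5.** *Let the instance be solvable. For every $C\ge0$, there is an $M$ such that for every $u$, some $v$ with $|v-u|\le M$ satisfies $\delta(u,v)>\mu(v-u)+C$.*

*Proof.* Let $\psi$ be the potential of Lemma 4.2 for $\varphi_2$. The *slack* of a path is its weight minus the increase of $\psi$ along it. Slacks are non-negative and additive.

Suppose that $v-u$ lies in the sector $0\le y\le x$, where $\mu=\varphi_2$, and that $\delta(u,v)\le\mu(v-u)+C$. Then a shortest path from $u$ to $v$ has slack at most $C+2$. Consider its last $L$ steps, and let $(x,y)$ be their total displacement. Their weight is at most $\varphi_2(x,y)+C+4$. It is at least $\varphi_1(x,y)-2$, which gives $y\le x+B(C+6)$. It is also at least $6L$, which gives
$$6L\le(14-\varepsilon)x+7B(C+6)+C+4.$$
Choose $m$ with $2^m>C+2$, and then $L$ so large that this inequality forces $x>b^m+1$.

Choose $k\ge m+2$ with $b^k/4>L$, and a lane $w$ of length $k-m-1$. In the second half of the picture of level $k$, the final segments for $z\in\Gamma^m$ are $2^m$ vertical segments. Their columns lie in an interval of length less than $b^m$, and each of them covers all local heights from $b^k/4$ to $3b^k/4$. Let $v$ be the point just to the right of the rightmost segment, at local height $b^k/2$. The holes of level $k$ are periodic. We can thus choose the hole in such a way that $v-u$ lies in the sector, every path from $u$ to $v$ has more than $L$ steps, and $|v-u|$ is bounded independently of $u$.

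If $\delta(u,v)\le\mu(v-u)+C$, then the last $L$ steps of a shortest path cross all $2^m$ segments. For each segment, consider the subpath which begins with the last step entering its column from the left, and ends with the next step leaving this column. These subpaths have no edge in common, since the columns are even. We show that each of them has slack at least $1$.

A slanted edge has slack at least $5$. Suppose therefore that the first and last steps are horizontal. The last one is then a toll. If $\eta$ is the change of height along the subpath, its weight is at least $15+7|\eta|$. Its two ends lie on no wire by Lemma 4.1(i). Hence $\psi$ increases along it by
$$14+7\eta-(\text{increase of }N)\le14+7|\eta|.$$
The total slack is thus at least $2^m>C+2$, a contradiction. ∎

Let $H$ be the hexagon defined by $\max(|x|,|y|,|x+y|)\le1/7$.

**Theorem 4.6.** *From an instance of Post's problem, one can construct a substitution tiling $\mathcal T$ of the plane by rectangles with the following properties.*

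(i) *If the instance is not solvable, then $\mathcal T$ has the corona limit $H$ and the growth form $\partial H$.*

(ii) *If the instance is solvable, then the corona limit of $\mathcal T$ is an octagon, the convex hull of $H$ and $\pm(1,1)/(14-\varepsilon)$, and $\mathcal T$ has no growth form. The same is true for every tiling generated by the substitution.*

*Proof.* Apply Proposition 3.1 to the weighting of Section 4.1. The construction uses neither $k_0$ nor the answer to the instance. The unit ball of $\mu$ is the polygon described in the statement. By Lemma 2.1, assertion (i) follows from Lemmas 4.2 and 4.3, and assertion (ii) for $\mathcal T$ follows from Lemmas 4.2, 4.4 and 4.5.

These last three lemmas are uniform in $u$. Every finite patch of another generated tiling is a translate of a patch of $\mathcal T$, and the distance between two tiles is determined by a sufficiently large patch around them. The same estimates therefore hold in that tiling. ∎

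Together with Post's theorem, this gives our main result.

**Theorem 4.7.** *No algorithm decides whether a substitution tiling of the plane by rectangles has a growth form. No algorithm decides whether its corona limit is $H$, even among tilings whose corona limit is known to be a polygon with rational vertices.*

By Theorem 4.6(ii), it is also undecidable whether a primitive substitution generates at least one tiling with a growth form.

## 5. Three-dimensional case

In dimension three, a path can go around the wires. The obstruction of Lemma 4.5 then disappears, while the complete wires still change the limit.

**Theorem 5.1.** *From an instance of Post's problem, one can construct a substitution tiling of $\mathbb R^3$ by boxes which has a growth form. This growth form bounds a polytope with $10$ vertices if the instance is solvable, and with $8$ vertices otherwise. Hence no algorithm determines the growth form of a substitution tiling, even when it is known to exist.*

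*Proof.* In the planes of $G_3$ with even third coordinate $z$, use the weighting of Section 4.1. In the planes with odd $z$, use the constant weight $7$. The edge from $(x,y,z)$ to $(x,y,z+1)$ has weight $8$ if $(x,y)$ lies on a wire, and $7$ otherwise. Since $b$ is even, the map $(f(x,y),z\bmod2)$ is self-similar, and so is this weighting.

Each potential in the proof of Lemma 4.2 has the form $\ell-\mathbf 1_U$, where $U$ is a set of vertices of wires and $\ell$ is a potential for the constant weight $7$. Therefore
$$\ell(x,y)-\mathbf 1_U(x,y)\,\mathbf 1_{2\mathbb Z}(z)\pm7z$$
is a potential on $G_3$. This gives $\delta(0,(x,y,z))\ge\mu(x,y)+7|z|-2$.

For the upper bound, suppose first that $\varepsilon>0$ and $xy>0$. By Lemma 4.4, we can follow routes in the plane $z=0$ to the diagonal point $(iB,iB)$, where $i$ has the sign of $x$ and $|i|=\lfloor\min(|x|,|y|)/B\rfloor$. This saves $|i|$ units. In the other cases, we stay at the origin. Then pass to the plane $z=1$ and go to a point next to $(x,y)$ whose coordinates are both odd. This point lies on no wire, and we move from it in the third direction. Thus
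$$\delta(0,(x,y,z))=\mu(x,y)+7|z|+O(1).$$
By Proposition 3.1 and Lemma 2.1, the growth form exists. It bounds a bipyramid over the hexagon or the octagon of Theorem 4.6. ∎

## 6. A non-polygonal case

The constructions of Section 3 also give a short example of a different kind.

**Theorem 6.1.** *There is a substitution tiling of the plane by rectangles whose corona limit is a convex set with infinitely many extreme points.*

*Proof.* Take $b=6$ and the marker $(4,4)$. In every hole of level $k\ge1$, mark the points with local coordinates $(0,0)$ and $(6^{k-1},1)$. They lie in no smaller hole. A vertical edge with a marked tail is *light* and has weight $6$. The other vertical edges and all horizontal edges have weight $7$, and slanted edges have weight $14$. Lemma 3.3 applies with $D=\{2,3\}^2$.

Slanted edges are not needed in shortest paths. Moreover, a subpath between two points of the same row can be replaced by a horizontal segment. We can thus assume that a shortest path is monotone in $y$.

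Marks of level $k$ occur in the pairs of rows $y\equiv4\cdot6^k$, $y\equiv4\cdot6^k+1\pmod{6^{k+1}}$. We call these rows *special*. Different levels give different rows. The special rows have density $\kappa=1/15$, and those of levels greater than $m$ have density at most $2\cdot6^{-m-1}$.

If we keep only the marks of levels at most $m$, then the weighting is periodic. By subadditivity, its distance from the origin is $\mu_m(v)+o(|v|)$ for a norm $\mu_m$. This distance differs from $\delta(0,v)$ by at most the number of omitted special rows between $0$ and $v$. Hence the $\mu_m$ converge to a norm $\nu$, and $\delta(0,v)=\nu(v)+o(|v|)$. The unit ball of $\nu$ is the corona limit of the tiling given by Proposition 3.1.

For $t\ge0$, set $E(t)=\nu(t,1)-7t-7+\kappa$. Consider a path from $0$ to $(\lfloor ty\rfloor,y)$ which is monotone in $y$. Suppose that it has $\ell$ horizontal steps and leaves $j$ special rows by an edge which is not light. Its weight is
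$$(7t+7-\kappa)y+7(\ell-ty)+j+o(y).$$
In particular, $E(t)\ge0$. If $t\ge6^{m+1}$, then a path going to the right has enough room to reach a light edge in every special row of level at most $m$. Hence $E(t)\le2\cdot6^{-m-1}$, and $E(t)\to0$ as $t\to\infty$.

Suppose that $E(t)=0$. Then shortest paths satisfy $\ell=ty+o(y)$ and $j=o(y)$. For each $k$, they cross $y/6^{k+1}+o(y)$ pairs of rows of level $k$ by two light edges. Between these two edges, they make at least $6^{k-1}$ horizontal steps. Summing over $k\le m$ gives $t\ge m/36$ for every $m$, which is impossible. Thus $E(t)>0$ for all $t$.

If the unit ball were a polygon, then $\nu$ would be linear on a sector just above the positive $x$-axis. Since $\nu(1,0)=7$, the function $E$ would be eventually constant. This contradicts the two properties of $E$ just proved. ∎

## 7. Concluding remarks

The following table summarizes the reductions of Sections 4 and 5.

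| Dimension | Instance | Corona limit | Growth form |
|---|---|---|---|
| 2 | not solvable | hexagon | exists |
| 2 | solvable | octagon | does not exist |
| 3 | not solvable | bipyramid over the hexagon | exists |
| 3 | solvable | bipyramid over the octagon | exists |

Our results concern exact computation. The octagon is within distance $O(\varepsilon)$ of the hexagon, so they do not exclude numerical approximation of corona limits.

Two planar variants are not settled here. We do not know whether the growth form of a planar substitution tiling can be computed when it is known to exist. We also do not know whether one can decide that *all* tilings generated by a planar substitution have a growth form, since Lemma 4.3 uses the two axes through the origin.

Theorem 6.1 does not apply to the L-tetromino tiling, for which the conjecture of [9] remains open. It would also be interesting to know whether a disc can be the corona limit of a substitution tiling with finitely many tiles up to translation; compare the questions at the end of [1].
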